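\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uMPS}{uMPS}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\diag}{diag}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ot{\otimes}

\title{Closedness of uniform matrix product states\\
of bond dimension two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czapli\'nski, Micha\l{}ek and Seynnaeve proved that, for $d\geq2$ and
$N\geq3$, the set $\uMPS(2,d,N)$ of uniform matrix product states is closed
exactly when $(d,N)=(2,3)$. We derive all cases of their theorem from the
factorization of $\tr X^N$ for a $2\times2$ matrix $X$. The proof takes about
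a page and uses no normal forms, orbit classification or computer algebra.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 15A69, 15A24

\section{Introduction}

Uniform matrix product states describe translation invariant quantum systems on
a ring: a tensor with $d^N$ entries is encoded by $d$ matrices of size
$D\times D$ \cite{PVWC}. The set $\uMPS(D,d,N)$ of these tensors need not be
closed, so a best approximation by such a state need not exist.

Landsberg, Qi and Ye \cite{LQY} established non-closedness for site-dependent
matrices. In the uniform setting, Harris, Micha\l{}ek and Sert\"oz \cite{HMS}
answered a question of Hackbusch by showing that $\uMPS(2,4,3)$ is not closed.
They also showed that $\uMPS(2,2,3)$ is a linear space. For $N$ large compared
with $D$, non-closedness follows from lower bounds on the bond dimension of the
$W$-state, which rest on canonical forms and the quantum Wielandt inequality;
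see \cite{PVWC,CMS,BLF}.

The complete answer for $D=2$ is due to Czapli\'nski, Micha\l{}ek and Seynnaeve
\cite[Theorem 3.1]{CMS}. Their proof excludes two limit tensors by putting one
matrix in Jordan form and showing that the resulting equations have no
solution. For $N=3$ this takes a Gr\"obner basis computation with eleven cubic
equations in ten unknowns. For $N\geq4$ it takes a case analysis of several
families of trace equations.

Our goal is a simpler proof of this classification. We let the variables
commute, so that a uniform matrix product state becomes a polynomial $\tr X^N$,
and we factor this polynomial. Table~\ref{table} shows what replaces each step
of \cite{CMS}.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
parameters & closed & argument in \cite{CMS} & argument here\\ \hline
$N=3$, $d=2$ & yes & list of $GL_2$-orbits & one explicit matrix\\
$N=3$, $d\geq3$ & no & Gr\"obner basis & rank of a quadratic form\\
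$N\geq4$, $d\geq2$ & no & Jordan form, case analysis & degree count
\end{tabular}
\caption{The three cases for $\uMPS(2,d,N)$}\label{table}
\end{table}

The ingredients are classical. The factorization is that of the Dickson
polynomials \cite{LMT}, and the alternating form used for $N=3$ is a standard
invariant of three $2\times2$ matrices. Trace identities were applied to matrix
product states in \cite{CM,DMS}, and the polynomials $\tr X^N$ are studied in
complexity theory \cite{GIP}. The choice of the $W$-state and our two limiting
families are adapted from \cite{CMS}. The new parts are the two exclusion
arguments, with a different limit tensor for $N=3$, and the direct construction
for $(d,N)=(2,3)$. No cited result is used in the proofs.

\subsubsection*{Plan of the article.}
Section~\ref{sec:def} fixes notation and gives the factorization.
Section~\ref{sec:class} proves the classification. In Section~\ref{sec:compl}
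we treat real matrices and recover the limit tensor used in \cite{CMS} for
$N=3$.

\section{Definitions and basic properties}\label{sec:def}

The ground field is $\CC$, except in Remark~\ref{rem:real}. Our notation
follows \cite{CMS}.

\begin{defn}
For $D\times D$ matrices $M_0,\dots,M_{d-1}$ put
\[
T_N(M_0,\dots,M_{d-1})=\sum_{0\leq i_1,\dots,i_N<d}
\tr(M_{i_1}\cdots M_{i_N})\,e_{i_1}\ot\cdots\ot e_{i_N}\in(\CC^d)^{\ot N}.
\]
The set of all tensors of this form is $\uMPS(D,d,N)$. It lies in the space
$\Cyc^N(\CC^d)$ of tensors invariant under cyclic shifts of the factors.
\end{defn}

Closures are taken in the Euclidean topology. The classification is the same
for the Zariski topology, since the one closed case is a linear space.

For $T\in(\CC^d)^{\ot N}$, let $p_T$ be the polynomial obtained by replacing
each $e_{i_1}\ot\cdots\ot e_{i_N}$ with $x_{i_1}\cdots x_{i_N}$. Expanding the
power shows that, for $T=T_N(M_0,\dots,M_{d-1})$,
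\[
p_T=\tr X^N,\qquad\text{where } X=x_0M_0+\dots+x_{d-1}M_{d-1}.
\]
From now on $D=2$, and we write $t=\tr X$ and $\delta=\det X$.

\begin{lemma}\label{lem:factor}
Let $N=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. There are distinct nonzero
constants $c_1,\dots,c_m$ such that, for every $2\times2$ matrix $X$,
\begin{equation}\label{eq:factor}
\tr X^N=t^{\varepsilon}\prod_{k=1}^m\,(t^2-c_k\delta).
\end{equation}
In particular, $\tr X^3=t(t^2-3\delta)$.
\end{lemma}

\begin{proof}
If $\lambda,\mu$ are the eigenvalues of $X$, then
$\tr X^N=\lambda^N+\mu^N=\prod_{\zeta^N=-1}(\lambda-\zeta\mu)$. The root
$\zeta=-1$ occurs when $N$ is odd and contributes $t$. The other roots form
pairs $e^{\pm i\theta_k}$ with $\theta_k=(2k-1)\pi/N\in(0,\pi)$, and such a
pair contributes $t^2-(2+2\cos\theta_k)\delta$. The numbers
$c_k=2+2\cos\theta_k$ are distinct and positive.
\end{proof}

Being a polynomial identity, \eqref{eq:factor} also holds when the entries of
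$X$ are polynomials. Finally, we name the two limit tensors.

\begin{defn}
Let $e_{i_1\cdots i_N}$ be the sum of the distinct cyclic shifts of
$e_{i_1}\ot\cdots\ot e_{i_N}$. We put
\[
S=e_{012}+e_{021},\qquad W_N=e_{0\cdots01}.
\]
The second tensor is the \emph{$W$-state}. Note that $p_S=6x_0x_1x_2$ and
$p_{W_N}=Nx_0^{N-1}x_1$.
\end{defn}

\section{Main results}

\subsection{The classification}\label{sec:class}

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{CMS}}]\label{thm:main}
Let $d\geq2$ and $N\geq3$. Then $\uMPS(2,d,N)$ is closed if and only if
$(d,N)=(2,3)$. More precisely:
\begin{enumerate}
\item[(a)] $\uMPS(2,2,3)=\Cyc^3(\CC^2)$;
\item[(b)] if $d\geq3$, then
$S\in\overline{\uMPS(2,d,3)}\setminus\uMPS(2,d,3)$;
\item[(c)] if $N\geq4$, then
$W_N\in\overline{\uMPS(2,d,N)}\setminus\uMPS(2,d,N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A tensor $T\in\Cyc^3(\CC^2)$ is determined by $p_T$, because binary words
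of length three with the same number of ones are cyclic shifts of each other.
Binary forms split into linear factors. So we can write $p_T=\ell q$ with
$\ell$ linear, and then $q-\ell^2=3uv$ with $u,v$ linear. The matrix
\[
X=x_0M_0+x_1M_1=\begin{pmatrix}\ell&u\\v&0\end{pmatrix}
\]
has $\tr X^3=\ell(\ell^2+3uv)=p_T$. Hence $T=T_3(M_0,M_1)$.

\medskip
(b) Let $E_{ij}$ denote the matrix units. The matrices $M_0=s^2I$,
$M_1=s^{-1}E_{12}$, $M_2=s^{-1}E_{21}$, with all other $M_i$ zero, give the
tensor $S+2s^6e_{000}$. It tends to $S$ as $s\to0$.

Suppose that $S=T_3(M_0,\dots,M_{d-1})$, and put $X=x_0M_0+x_1M_1+x_2M_2$. Then
$t(t^2-3\delta)=6x_0x_1x_2$, so $t$ is a nonzero multiple of one of the
variables. By symmetry we may assume $t=ax_0$. It follows that
\[
t^2-4\delta=\tfrac43(t^2-3\delta)-\tfrac13t^2
=\frac8a\,x_1x_2-\frac{a^2}3\,x_0^2,
\]
a quadratic form of rank three. Write
$X=\frac t2I+\left(\begin{smallmatrix}u&v\\w&-u\end{smallmatrix}\right)$ with
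linear forms $u,v,w$. Then $t^2-4\delta=4(u^2+vw)$, so $u,v,w$ are linearly
independent. In other words, the traceless parts of $M_0,M_1,M_2$ form a basis
of the space of traceless matrices.

The trilinear form $\omega(A,B,C)=\tr(ABC)-\tr(ACB)$ is alternating and
vanishes if an argument is scalar. It equals $2$ on the basis $\diag(1,-1)$,
$E_{12}$, $E_{21}$ of the traceless matrices, so it is nonzero on every such
basis. Hence $\tr(M_0M_1M_2)\neq\tr(M_0M_2M_1)$. But these are coefficients of
$S$, and both equal $1$.

\medskip
(c) Let $R$ be the rotation matrix with angle $\pi/(2N)$. Take $M_0=s^{-1}R$
and $M_1=\frac12M_0^{1-N}$, with all other $M_i$ zero. A product of $k$ factors
$M_1$ and $N-k$ factors $M_0$, in any order, equals
$2^{-k}s^{N(k-1)}R^{N(1-k)}$. Its trace is $0$ for $k=0$, is $1$ for $k=1$, and
tends to $0$ with $s$ for $k\geq2$. So these tensors converge to $W_N$.

Suppose that $W_N=T_N(M_0,\dots,M_{d-1})$, and put $X=M_0+yM_1$. By
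Lemma~\ref{lem:factor},
\[
Ny=t^{\varepsilon}\prod_{k=1}^m\,(t^2-c_k\delta)\quad\text{in }\CC[y],
\qquad\text{with } m\geq2.
\]
Every factor has degree at most one. Since $c_1\neq c_2$, both $t^2$ and
$\delta$ are linear combinations of $t^2-c_1\delta$ and $t^2-c_2\delta$, so
they have degree at most one too. Thus $t$ is constant. If $\delta$ is also
constant, so is the product. Otherwise the product has degree $m\geq2$, because
all $c_k$ are nonzero. In neither case does it equal $Ny$.
\end{proof}

\subsection{Complements}\label{sec:compl}

The following remarks recover two further statements of \cite{CMS}. They are
not needed for Theorem~\ref{thm:main}.

\begin{remark}\label{rem:real}
The theorem also holds over $\RR$, as observed in \cite[Remark 3.2]{CMS}. For
real $s$ the families in (b) and (c) are real, so these parts need no change.
In (a), a real binary cubic still factors as $\ell q$ with $\ell\neq0$. Choose
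coordinates with $\ell=x_0$ and replace $(\ell,q)$ by $(s\ell,q/s)$. For a
suitable sign of $s$ and $|s|$ large, the form $q/s-s^2\ell^2$ has a
nonnegative coefficient at $x_1^2$ and a negative one at $x_0^2$. It therefore
splits over $\RR$, and the construction in (a) applies.
\end{remark}

\begin{remark}
Keeping track of the constants in (b) shows that every tensor
$T=\alpha e_{012}+\beta e_{021}$ lies in $\overline{\uMPS(2,3,3)}$, and that
\[
T\in\uMPS(2,3,3)\iff\alpha^3+\beta^3=0.
\]
Indeed, taking $M_0=s^2\diag(\alpha,\beta)$ in the family from (b) gives
$T+s^6(\alpha^3+\beta^3)e_{000}$. This proves the first claim and the
implication from right to left.

Conversely, let $T=T_3(M_0,M_1,M_2)$; we may suppose $\alpha+\beta\neq0$. As in
(b), after a cyclic relabelling we have $t=ax_0$ and
\[
4(u^2+vw)=\frac{4(\alpha+\beta)}a\,x_1x_2-\frac{a^2}3\,x_0^2 .
\]
Let $\Delta$ be the determinant of the coefficients of $u,v,w$. The symmetric
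matrices of the two sides have determinants $-16\Delta^2$ and
$\frac43(\alpha+\beta)^2$. Since $2\Delta=\omega(M_0,M_1,M_2)=\alpha-\beta$, we
obtain $\alpha^2-\alpha\beta+\beta^2=0$, and so $\alpha^3+\beta^3=0$. The case
$(\alpha,\beta)=(1,0)$ is \cite[Lemma A.1]{CMS}, which is proved there by
computer.
\end{remark}

\end{document}
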